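# From the crystal to the bell-shaped density: large-$N$ steady state of active particles with inverse-square interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ run-and-tumble particles of speed $v_0$ and tumbling rate $\gamma$, held on a line by a harmonic trap and repelling through an inverse-square potential. Santra *et al.* [arXiv:2411.13478] found numerically that the steady-state density evolves from a crystal to a Wigner semi-circle, and then to a bell shape with a $1/x^3$ tail. They also computed the fluctuations to lowest order in $v_0$. We determine the large-$N$ steady state in all three regimes, for every fixed $\gamma$, using a comparison principle for the partial sums of the positions. For $v_0=aN$ the profile converges to a random limit, governed by a nonlinear stochastic equation. For $a\to\infty$ and $\gamma=0$ we obtain the bell shape in closed form. We prove the $1/x^3$ law for the tail and show that its amplitude is the same for all convex repulsions that diverge strongly enough at contact. This amplitude decays as $\gamma^{-1/2}$ at large $\gamma$. Finally, we prove that the weak-noise covariance is exact in the bulk for all $v_0\ll N$, and that it fails at the edge for $v_0\gg\sqrt N$.

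## 1. Introduction

Active particles move persistently at the expense of an energy supply, and their steady states are not Gibbs measures [1]. The simplest example is the run-and-tumble particle (RTP), whose velocity flips at random times [2]. RTPs that cannot cross push against each other and form clusters, for which some exact results are known [3–5]. These correlations defeat the standard Dean–Kawasaki hydrodynamics, which applies to particles that can cross [6,7].

Trapped RTPs with power-law repulsion are a natural setting for this problem. For the active Dyson Brownian motion (DBM), Touzo, Le Doussal and Schehr [6] observed numerically that the density at vanishing coupling takes a $\gamma$-dependent scaling form with a $1/x^3$ tail. Weak-noise fluctuations were computed from the Hessian of the energy in [8,9], and are reviewed in [10].

Santra *et al.* [11] studied the active inverse-square model (ISM). Using simulations and the Hessian approximation, they located a crystal-to-liquid crossover at $v_0\sim1$ and a crossover to a bell-shaped density at $v_0\sim N$. They left open the description of the bell shape and the origin of the tail, which they suggested is universal. The range of validity of the approximation was estimated only self-consistently.

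Here we answer these questions. The main observation is that the partial sums of the ordered positions obey a maximum principle, so that the steady state depends continuously on the random walk formed by the velocities. The method draws on several known ideas:

- comparison of integrated densities in nonlinear diffusion [12], and comparison of individual positions in the DBM [13];
- the description of sticky particles by convex hulls [14];
- Perron's method, and the analysis of monotone schemes by mollification [15–17].

Section 2 defines the model and states the results. Section 3 establishes the comparison principle. We apply it to the density in Section 4 and to the fluctuations in Section 5, and conclude in Section 6. Three longer estimates are given in the Appendices.

## 2. Model, observables and summary of main results

In the units of [11], the positions $x_1<\dots<x_N$ obey

$$\dot x_i=-x_i+\sum_{j<i}F(x_i-x_j)-\sum_{j>i}F(x_j-x_i)+v_0\sigma_i(t),\tag{1}$$

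with $F(r)=2/r^3$ for the ISM. The $\sigma_i=\pm1$ are independent and stationary, and flip at a fixed rate $\gamma\ge0$. For $\gamma=0$ they are frozen random signs.

Some results hold for a *general force*. By this we mean any positive, decreasing, convex $C^1$ function $F$ with $\int_0^1F=\infty$. This includes $F=r^{-s-1}$ for all $s\ge0$, and in particular the DBM.

Equation (1) has the form $\dot x=-\nabla V+f$. The energy $V$ has Hessian at least $1$ and diverges at collisions. For any bounded drive $f$ we thus have $\dot V\le-(V-\min V)+|f|^2/2$, and two solutions approach each other at least as fast as $e^{-t}$. Exactly one solution has bounded energy for all $t\in\mathbb R$. This is the steady state, which we observe at $t=0$.

Let $x^{\rm eq}$ be the minimum of $V$, and set $\delta x=x-x^{\rm eq}$ and $R_N=x_N^{\rm eq}$. For the ISM the $x_i^{\rm eq}$ are the zeros of the Hermite polynomial $H_N$ [18,19]. Hence $R_N<\sqrt{2N+1}$, and $x^{\rm eq}_i/\sqrt{2N}\to\omega(m)$ when $i/N\to m$, where $m=\frac2\pi\int_{-1}^{\omega}\sqrt{1-u^2}\,du$.

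Our observables are the mean density $\rho(x)$, normalized to one, and the mean number of particles beyond $x$,
$$\mathcal N(x)=N\int_x^\infty\rho .$$
Limits of densities are meant in the weak sense. We write $\|Z\|_2=\langle|Z|^2\rangle^{1/2}$, and $c,C$ denote positive constants independent of $N$, $v_0$ and $\gamma$.

The large-$N$ limit involves the centred Gaussian field $B$ with covariance

$$\langle B(m,t)B(m',t')\rangle=\min(m,m')\,e^{-2\gamma|t-t'|}.\tag{2}$$

Our results are the following.

**(i) Crossover to the bell shape.** In the ISM, let $v_0/N\to a<\infty$. The empirical distribution of the $x_i/\sqrt N$ converges in law to the distribution of the slope $\partial_m\Phi(m,0)$, with $m$ uniform in $[0,1]$. Here $\Phi$ solves

$$\partial_t\Phi+\Phi+\frac{\pi^2}{3\,(\partial_m^2\Phi)^3}=a\,B(m,t)\tag{3}$$

in Perron's sense, as the supremum of convex subsolutions (Section 4.1). For $a=0$ the limit is the semi-circle. For every $a>0$ it is random, and its mean has a smooth density that is positive on the whole line.

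**(ii) Strongly active regime.** For a general force, let $v_0\gg\sqrt N R_N$, which means $v_0\gg N$ in the ISM. The empirical distribution of the $\sqrt N x_i/v_0$ has a limit that does not depend on $F$. For $\gamma=0$ its mean density is

$$f_0(y)=\frac{\operatorname{erf}(y/\sqrt2)}{y^3}-\sqrt{\frac2\pi}\,\frac{e^{-y^2/2}}{y^2}.\tag{4}$$

**(iii) Universal tail.** For a general force,

$$\frac{2x^2}{v_0^2}\,\mathcal N(x)\to A(\gamma)\qquad\text{whenever}\qquad \max\!\big(R_N,\,v_0/\sqrt N\big)\ll x\ll v_0 .\tag{5}$$

This is the integrated form of $N\rho(x)\simeq A(\gamma)v_0^2/|x|^3$. The amplitude does not depend on $F$, and it satisfies

$$\frac1{1+2\gamma}\le A(\gamma)\le1,\qquad \frac{c}{\sqrt{1+\gamma}}\le A(\gamma)\le\frac{C}{\sqrt{1+\gamma}}.\tag{6}$$

In particular $A(0)=1$.

**(iv) Fluctuations.** In the ISM, let $0<v_0\ll N$. For labels with $i/N\to m\in(0,1)$, the variables $\sqrt N\,\delta x_i/v_0$ converge jointly in law, together with their first two moments, to a centred Gaussian field $\xi(m)$ with

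$$\langle\xi(m)\xi(m')\rangle=\sum_{n\ge1}\frac{U_{n-1}(\omega(m))\,U_{n-1}(\omega(m'))}{n^2(n^2+2\gamma)},\tag{7}$$

where the $U_n$ are the Chebyshev polynomials of the second kind. Formula (7) is the Hessian prediction of [11]. What is new is that it holds for the nonlinear dynamics throughout this range, which is optimal. For the edge particle the Hessian prediction fails when $v_0\gg\sqrt N$.

**(v) Crystal-to-liquid crossover.** In the ISM, fix $v_0>0$ and let $i/N\to m\in(0,1)$. With $\omega=\omega(m)$ and the local spacing $d=\pi/\sqrt{2N(1-\omega^2)}$,

$$Nd\,\rho(x_i^{\rm eq}+yd)\to1+2\sum_{p\ge1}e^{-2\pi^2p^2\eta^2}\cos(2\pi py),\qquad \eta^2=\frac{2v_0^2}{\pi^2}\sum_{n\ge1}\frac{\sin^2(n\arccos\omega)}{n^2(n^2+2\gamma)}.\tag{8}$$

## 3. Comparison principle

In this section the force is general.

### 3.1 Partial sums

Define $S_k=\sum_{i\le k}x_i$ and $W_k=\sum_{i\le k}\sigma_i$, and extend both to real arguments by linear interpolation. Since the particles are ordered, $S$ is convex. Summing (1) gives, for $0\le k\le N$,

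$$\dot S_k+S_k+P_k(S)=v_0W_k,\qquad P_k(S)=\sum_{i\le k<j}F(x_j-x_i).\tag{9}$$

The pressure $P_k\ge0$ is the total force transmitted through the $k$-th gap. In the ground state, $P_k^{\rm eq}=-S_k^{\rm eq}\le kR_N$.

Let $S$ and $S'$ be strictly convex sequences, not necessarily zero at $k=0$, with increments $x$ and $x'$. *If $D=S-S'$ is maximal at $k$, then $P_k(S)\ge P_k(S')$.*

To see this, let $\delta=x-x'$ and $x^\theta=x'+\theta\delta$. Then

$$P_k(S)-P_k(S')=\int_0^1d\theta\sum_{i\le k<j}K_{ij}\,(\delta_i-\delta_j),\qquad K_{ij}=-F'(x_j^\theta-x_i^\theta)\ge0 .$$

By convexity of $F$, the weight $K_{ij}$ decreases with $j$ and increases with $i$. Since $\sum_{j=k+1}^l\delta_j=D_l-D_k\le0$, summation by parts gives $\sum_{j>k}K_{ij}\delta_j\le0$ for each $i\le k$. Likewise $\sum_{i=l+1}^k\delta_i=D_k-D_l\ge0$ gives $\sum_{i\le k}K_{ij}\delta_i\ge0$ for each $j>k$. This proves the claim.

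Now let $S$ and $S'$ be absolutely continuous in time, with $e^tS$ and $e^tS'$ tending to zero as $t\to-\infty$. Suppose that
$$\dot S+S+P(S)\le w,\qquad \dot S'+S'+P(S')\ge w'.$$
By the claim, $M=\max_kD_k$ satisfies $\dot M+M\le\max_k(w_k-w_k')$ for almost every $t$. Therefore

$$\max_k(S_k-S_k')(t)\le\overline{\max_k(w_k-w_k')}\,(t),\qquad\text{where}\quad \bar g(t)=\int_{-\infty}^te^{u-t}g(u)\,du.\tag{10}$$

### 3.2 The driving field

For fields on $[0,\ell]\times(-\infty,0]$ that are continuous in $m$, we use the norm
$$\|w\|=\int_{-\infty}^0e^t\sup_m|w(m,t)|\,dt .$$
We take an infinite sequence of spins and set $B_L(m,t)=W_{Lm}(t)/\sqrt L$.

For fixed $\ell$, the field $B_L$ converges in law to $B$ in this norm as $L\to\infty$. Indeed, freeze the field on a time grid of mesh $h$ and set it to zero before $-T$. By Doob's inequality, the mean norm of the change is at most $C\sqrt\ell\,(\sqrt{\gamma h}+e^{-T})$, uniformly in $L$. For the remaining finitely many times, Donsker's theorem applies.

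Exponential martingales give, for $w=\pm B$ or $\pm B_L$ at a fixed time,

$$\mathrm{Prob}\Big(\sup_{m\ge0}\,[w(m)-ym]>r\Big)\le e^{-2yr},\tag{11}$$

with equality for $B$. In particular $\mathcal W=\|B_N\|$, taken on $[0,1]$, has all its moments bounded uniformly in $N$.

Comparing with the ground state in (10) gives

$$\max_k|S_k-S_k^{\rm eq}|\le v_0\sqrt N\,\mathcal W.\tag{12}$$

For any drive $f$, we may also compare with $S_k^{\rm eq}-k\sup|f_i|$. This bounds $x_1=S_1$ from below, and reflection bounds $x_N$ from above, so that

$$|x_i|\le R_N+\sup_{j,t}|f_j(t)|.\tag{13}$$

### 3.3 Bounds by hard points

Call $\phi(m,t)$ a *subsolution* for $w$ on $[0,\ell]$ if it is continuous and convex in $m$, absolutely continuous in $t$, has $e^t\sup_m|\phi|\to0$ as $t\to-\infty$, and satisfies

$$\partial_t\phi+\phi\le w\tag{14}$$

for each $m$ and almost every $t$. Define $\Theta_\ell[w](m)=\sup_\phi\phi(m,0)$. Three properties follow directly.

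- **(a)** The function $\Theta_\ell[w]$ is convex and lies below $\bar w(\cdot,0)$. If $w$ does not depend on time, it is the greatest convex minorant of $w$.
- **(b)** Adding $g(t)+mh(t)$ to $w$ adds $\bar g(0)+m\bar h(0)$ to $\Theta_\ell[w]$. Since $\Theta_\ell$ is also increasing in $w$, we have $\sup_m|\Theta_\ell[w]-\Theta_\ell[w']|\le\|w-w'\|$.
- **(c)** At fixed $m$, $\Theta_\ell[w](m)$ decreases with $\ell$.

For all $N$, $v_0$ and $\gamma$, and for every realization of the noise,

$$v_0\Theta_N[W]+S^{\rm eq}\le S\le v_0\Theta_N[W].\tag{15}$$

The upper bound holds because $P_k\ge0$, so that $S/v_0$ is a subsolution for $W$.

For the lower bound, take any subsolution $\phi$ and set $\tilde S_k=v_0\phi(k,t)+S_k^{\rm eq}$. Its gaps are at least those of the ground state, so $P_k(\tilde S)\le P_k^{\rm eq}=-S_k^{\rm eq}$. Hence $\partial_t\tilde S+\tilde S+P(\tilde S)\le v_0W$, and (10) gives $\tilde S\le S$. The bound extends to non-integer arguments by convexity of $\Theta_N[W]$.

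When the coupling tends to zero, so does $S^{\rm eq}$. Thus $v_0\Theta_N[W]$ is the steady state of the hard-point limit considered in [6].

To pass to the density, note that $\sum_i(-x_i-x)_+=\max_k(-S_k-xk)$. By reflection symmetry, the mean of this quantity is $\int_x^\infty\mathcal N$. Define
$$\Gamma_\ell[w](y)=\sup_{m\le\ell}\big(-\Theta_\ell[w](m)-ym\big).$$
Then (15) and $S_k^{\rm eq}\ge-kR_N$ give

$$v_0\Big\langle\Gamma_N[W]\Big(\frac x{v_0}\Big)\Big\rangle\le\int_x^\infty\mathcal N\le v_0\Big\langle\Gamma_N[W]\Big(\frac{x-R_N}{v_0}\Big)\Big\rangle.\tag{16}$$

## 4. Density profile

### 4.1 Crossover regime

In the ISM, a lattice of spacing $d$ has $r$ pairs at distance $rd$ across each gap. Its pressure is therefore $\sum_r2r/(rd)^3=\pi^2/(3d^3)$, which explains the coefficient in (3).

Call a subsolution $\phi$ on $[0,1]$ *admissible* if two further conditions hold. First, $\phi''=\partial_m^2\phi$ is bounded above and away from zero, and is Lipschitz in $m$, uniformly in $t$. Second,

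$$\partial_t\phi+\phi+\frac{\pi^2}3(\phi'')^{-3}\le w.\tag{17}$$

Define $\Phi[w](m)=\sup\phi(m,0)$, the supremum being over admissible $\phi$. Such $\phi$ exist, for instance $m^2-C-\overline{\sup|w|}(t)$. The function $\Phi[w]$ is finite, convex and lower semicontinuous on $[0,1]$, hence continuous. Property (b) holds for $\Phi$ as well. The solution of (3) at $t=0$ means $\Phi[aB]$.

For bounded $w$ with $w(0,t)=0$, let $\Phi_N[w](m)=N^{-3/2}S_{Nm}(0)$, where $S$ is the steady solution of (9) with right-hand side $N^{3/2}w(k/N,t)$. The physical steady state is $\Phi_N[(v_0/N)B_N]$. By (10), the map $\Phi_N$ is 1-Lipschitz from $\|\cdot\|$ to the uniform norm.

Appendix A shows that $\Phi_N[w]\to\Phi[w]$ uniformly when $w$ is Lipschitz in $m$, uniformly in $t$. Such fields are dense, and all the maps are 1-Lipschitz. Thus $w_N\to w$ implies $\Phi_N[w_N]\to\Phi[w]$, and by Section 3.2,

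$$N^{-3/2}S_{Nm}\to\Phi[aB](m)\quad\text{in law in } C[0,1].$$

The slopes of the left-hand side are the $x_i/\sqrt N$. Uniform convergence of convex functions implies convergence of their slopes almost everywhere, which proves the convergence in (i). For $a=0$ the limit is that of the ground state.

The process $B(1,t)$ is independent of the bridge $B(m,t)-mB(1,t)$. By (b), the limiting profile is thus the profile driven by the bridge, shifted by an independent Gaussian variable of variance $a^2/(1+2\gamma)$. For $a>0$ it is therefore random, and its mean is a Gaussian convolution, hence smooth and positive. This completes (i).

### 4.2 Strongly active regime

By (15), $S_{Nm}/(v_0\sqrt N)$ differs from $\Theta_1[B_N](m)$ by at most $\sqrt NR_N/v_0$. When this tends to zero, the empirical distribution of the $\sqrt Nx_i/v_0$ converges in law to the distribution of the slope of $\Theta_1[B]$, whatever the force.

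For $\gamma=0$, property (a) identifies $\Theta_N[W]$ with the convex minorant of a simple random walk. Its faces are the clusters. The limit $\Theta_1[B]$ is the Brownian convex minorant studied in [20].

Kac's formula [21] states that $\langle\max_{0\le k\le N}Z_k\rangle=\sum_{k=1}^N\langle(Z_k)_+\rangle/k$ for a random walk $Z$ with integrable i.i.d. steps. Applying it to $Z_k=-W_k-yk$ and using symmetry gives

$$\langle\Gamma_N[W](y)\rangle=\sum_{k=1}^N\Big\langle\Big(\frac{W_k}k-y\Big)_+\Big\rangle.\tag{18}$$

Differentiating twice in $y$ shows that the mean counting measure of hard points, in units of $v_0$, is exactly the sum of the laws of $W_k/k$ for $k=1,\dots,N$. Setting $k=uN$, the central limit theorem gives

$$f_0(y)=\int_0^1\sqrt{\frac u{2\pi}}\,e^{-uy^2/2}\,du,$$

which is (4). The tail $f_0\simeq|y|^{-3}$ comes from small $u$: a group of $k$ particles near the edge is displaced by an amount of order $v_0/\sqrt k$.

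Equations (16) and (18) also describe the wings seen in [11] at small $\gamma$. For $\gamma=0$, $N\to\infty$ and $v_0\gg R_N$, the mean counting measure of the $x_i/v_0$ converges on $(0,\infty)$ to $\sum_{k\ge1}\mathrm{law}(W_k/k)$. The outermost peak, at $x=v_0$, contains on average $\sum_k2^{-k}=1$ particle.

### 4.3 The $1/x^3$ tail

Set $g(\ell)=\langle\Gamma_\ell[B](1)\rangle$, which increases with $\ell$ by (c). We define

$$A(\gamma)=2\lim_{\ell\to\infty}g(\ell).$$

Let $w$ be $B$ or $B_L$. The function $-ym-\overline{\sup_m(-w-ym)}(t)$ is a subsolution, so (11) gives

$$\langle\Gamma_\ell[w](y)\rangle\le\frac1{2y},\qquad\|\Gamma_\ell[w](y)\|_2\le\frac1y.\tag{19}$$

Hence $A\le1$. On the other hand $\Theta_\ell[B]\le\bar B(\cdot,0)$, which is a Brownian motion in $m$ with variance $m/(1+2\gamma)$. This gives $A\ge1/(1+2\gamma)$.

We next show that distant particles have little influence. Fix $16\le R<\ell$ and put $\epsilon(t)=\sup_m|w(m,t)|/(R+m)$. By (11), $\|\bar\epsilon(0)\|_2\le C/\sqrt R$. The affine function $\chi=-(R+m)\bar\epsilon(t)$ is a subsolution on $[0,\ell]$.

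Let $\phi$ be any subsolution on $[0,R]$. Then $\phi-4m\bar\epsilon$ is also a subsolution. It lies below $\chi$ at $m=R$, because $\phi(R,t)\le2R\bar\epsilon(t)$. Therefore $\max(\phi-4m\bar\epsilon,\chi)$, continued by $\chi$ for $m\ge R$, is convex and is a subsolution on $[0,\ell]$. It follows that, with $\bar\epsilon=\bar\epsilon(0)$,

$$\Theta_\ell[w]\ge\Theta_R[w]-4m\bar\epsilon\quad(m\le R),\qquad\Theta_\ell[w]\ge-2m\bar\epsilon\quad(m\ge R).$$

Put $y_R=1-R^{-1/4}$. Since $\Gamma_R\ge0$, we have $\Gamma_\ell[w](1)\le\Gamma_R[w](y_R)$ whenever $4\bar\epsilon\le R^{-1/4}$. The opposite event has probability at most $CR^{-1/2}$. By (19) and the Cauchy–Schwarz inequality,

$$\langle\Gamma_R[w](1)\rangle\le\langle\Gamma_\ell[w](1)\rangle\le\langle\Gamma_R[w](y_R)\rangle+CR^{-1/4}.$$

Take $w=B_L$ and let $L,\ell\to\infty$ in any manner. By (b), Section 3.2 and Brownian scaling, the two bounds converge to $g(R)$ and $g(Ry_R^2)/y_R+CR^{-1/4}$. Letting $R\to\infty$ gives $\langle\Gamma_\ell[B_L](1)\rangle\to A/2$.

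Finally choose $L=v_0^2/x^2$, for which

$$v_0\,\Gamma_N[W](x/v_0)=\frac{v_0^2}x\,\Gamma_{N/L}[B_L](1).$$

The conditions in (5) say precisely that $L\to\infty$, $N/L\to\infty$ and $R_N/x\to0$. Then (16) yields $\int_x^\infty\mathcal N\simeq Av_0^2/(2x)$. Since $\mathcal N$ is decreasing, taking differences between $x$ and $(1\pm\delta)x$ and letting $\delta\to0$ gives (5). The remaining bounds in (6) are proved in Appendix B.

### 4.4 Discussion of crossovers

Because (5) holds along arbitrary sequences, it applies to the limit in (i). The mean fraction of particles beyond $z\sqrt N$ behaves at large $z$ as $A(\gamma)a^2/(2z^2)$. The limiting profile thus has infinite variance for every $a>0$, and there is no threshold in $a$ below which the semi-circle survives.

The tail appears well before the bell shape does. Its window opens at $v_0\sim\sqrt N$, inside the liquid regime. For $\sqrt N\ll v_0\ll N$, the number of particles beyond a large fixed multiple of the semi-circle radius is of order $v_0^2/N$.

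By (6), the tail is not controlled by the effective temperature $v_0^2/(2\gamma)$. Its amplitude decays as $\gamma^{-1/2}$ rather than $\gamma^{-1}$.

## 5. Variance and covariance of the particle displacements

We return to the ISM, with $a=v_0/N\to0$.

### 5.1 Bulk particles

The Hessian $\mathbf H$ of $V$ at $x^{\rm eq}$ has eigenvalues $n^2$, for $n=1,\dots,N$. The corresponding eigenvectors have components proportional to $H_{N-n}(x_i^{\rm eq})/H_{N-1}(x_i^{\rm eq})$ [18,19]. By the Hermite recurrence these can be written $Q_n(\omega_i)$, where $\omega_i=x_i^{\rm eq}/\sqrt{2N}$ and

$$Q_0=0,\quad Q_1=1,\quad 2\omega Q_n=\sqrt{1-\tfrac{n-1}N}\,Q_{n-1}+\sqrt{1-\tfrac nN}\,Q_{n+1}.$$

For fixed $n$, the polynomial $Q_n$ converges to $U_{n-1}$. The functions $e_n(m)=U_{n-1}(\omega(m))$ form an orthonormal basis of $L^2[0,1]$.

Consider the maps $\Psi_N[w]=(\Phi_N[aw]-\Phi_N[0])/a$, which are 1-Lipschitz. We test them on the dense set of finite sums $w=\sum_nb_n(t)\int_0^me_n$ with bounded $b_n$. Put

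$$c_n(t)=\int_{-\infty}^te^{-n^2(t-u)}b_n(u)\,du,\qquad y_i=a\sqrt N\sum_nc_nQ_n(\omega_i),\qquad f_i=a\sqrt N\sum_nb_nQ_n(\omega_i).$$

Then $\dot y=-\mathbf Hy+f$, and the partial sums of $f$ equal $aN^{3/2}[w(k/N,t)+o(1)]$ uniformly.

Since the $Q_n$ are polynomials with bounded coefficients, $|y_j-y_i|\le C_wa\,|x_j^{\rm eq}-x_i^{\rm eq}|$ for *all* pairs, where $C_w$ depends only on $w$. So $x^{\rm eq}+y$ is ordered, and the error made by linearizing $P_k$ is $O(a^2P_k^{\rm eq})=O(a^2N^{3/2})$. By (10),

$$\Psi_N[w]\to\Psi[w]=\sum_nc_n(0)\int_0^me_n\quad\text{uniformly}.$$

The linear map $\Psi$ is 1-Lipschitz and extends by continuity. As in Section 4.1, $\Psi_N[B_N]\to\Psi[B]$ in law. Moments converge as well, by (12).

By the Itô–Nisio theorem [22], $B=\sum_nb_n(t)\int_0^me_n$ with convergence in $\|\cdot\|$. Here the $b_n$ are independent Gaussian processes with covariance $e^{-2\gamma|t-t'|}$, so $\langle c_n^2\rangle=1/[n^2(n^2+2\gamma)]$. Thus $\Psi[B]=\int_0^m\xi$, where $\xi=\sum_nc_n(0)e_n$ has the continuous covariance (7).

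The slopes of $\Psi_N[B_N]$ are the $\sqrt N\delta x_i/v_0$. We have therefore proved (iv) for displacements averaged over a window of labels $|j-i|\le\epsilon N$. To remove the average, we show in Appendix C that for $i/N\to m\in(0,1)$ and small $\epsilon$,

$$\limsup_{N\to\infty}\frac N{v_0^2}\langle\Omega^2\rangle\le C\epsilon,\qquad\Omega=\sum_{|k-i|\le\epsilon N}|\delta x_{k+1}-\delta x_k|.\tag{20}$$

The displacement $\delta x_i$ differs from its window average by at most $\Omega$. Letting $N\to\infty$ and then $\epsilon\to0$ proves (iv).

### 5.2 Crystal-to-liquid crossover

Fix $v_0$. The local spacing of the Hermite zeros is asymptotic to $d$ [23]. By (iv), for each fixed $j$ the variable $(x_{i+j}-x_i^{\rm eq})/d$ becomes Gaussian, with mean $j$ and variance $\eta^2$.

We may sum over $j$ for the following reason. Since (iv) holds along any sequence of bulk labels, $\langle\delta x_k^2\rangle=O(1/N)$ uniformly near $k=i$. For $0<|j|\le\epsilon N$, particle $i+j$ thus comes within $O(d)$ of $x_i^{\rm eq}$ with probability $O(1/j^2)$. A more distant particle can do so only if the particle at the end of the window does, or moves even farther. This has probability $O(N^{-2})$, so all distant particles together contribute $O(1/N)$.

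Poisson summation of the Gaussians gives (8). The density peaks therefore fade smoothly as the Lindemann ratio $\eta$ grows. At the value $\eta=1/2$ used in [11] to separate crystal from liquid, the leading harmonic has amplitude $2e^{-\pi^2/2}\approx0.014$.

### 5.3 Validity of the approximation

The range in (iv) cannot be enlarged. For $v_0/N\to a>0$, the Gaussian law would reverse the order of two bulk particles with positive probability.

At the edge the approximation breaks down much earlier. Since $P_1\ge0$, equation (9) gives $\delta x_1\le v_0\bar\sigma_1+R_N$. The variable $\bar\sigma_1$ is symmetric, with variance $1/(1+2\gamma)$. Hence

$$\langle\delta x_1^2\rangle\ge\frac{(1-o(1))\,v_0^2}{2(1+2\gamma)}\qquad\text{for }v_0\gg\sqrt N .$$

This is larger than the Hessian prediction by a factor of order $N$. It does not conflict with the agreement reported in [11] for $N=64$ and $a\le0.1$, where $v_0<\sqrt{2N}$.

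## 6. Conclusions and outlook

We have determined the large-$N$ steady state of the active ISM across its three regimes. The bulk is Gaussian for all $v_0\ll N$, and this yields the density profile (8) through the crystal-to-liquid crossover. At $v_0\sim N$ the profile becomes random and is governed by (3). At larger speeds only the non-crossing constraint matters. The same constraint produces the $1/x^3$ tail, for every force in the class considered.

Some questions remain. We have no closed form for the profile at finite $a>0$, nor for the hard-point profile or $A(\gamma)$ at $\gamma>0$. The tail law has been proved for the integrated density rather than pointwise. It would also be interesting to describe the edge at $v_0\sim\sqrt N$, where the tail first appears, and the joint limit $\gamma,N\to\infty$ leading to the passive gas.

## Appendix A. Convergence of $\Phi_N$

Let $w$ be bounded, with $w(0,t)=0$ and Lipschitz constant $\Lambda$ in $m$. Constants here may depend on $w$. Put $\kappa=\pi^2/3$, $s_k=N^{-3/2}S_k$ and $d_k=N^2(s_{k+1}-2s_k+s_{k-1})$. Equation (9) becomes

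$$\dot s_k+s_k+p_k=w(k/N,t),\qquad p_k=\sum_{i\le k<j}\frac2{(d_i+\dots+d_{j-1})^3}.$$

**Lower bound.** Sample an admissible $\phi$ at the points $k/N$. Its second differences $d_l$ are bounded below by a positive constant, and differ from $\phi''(k/N,t)$ by $O((|l-k|+1)/N)$.

At most $r$ pairs with $j-i=r$ contribute to $p_k$. Those with $r>r_0$ contribute $O(1/r_0)$ in total. Taking $r_0$ large, we get $p_k\le\kappa\,\phi''(k/N,t)^{-3}+o(1)$, uniformly in $k$ and $t$. By (10), $\phi(\cdot,0)\le\Phi_N[w]+o(1)$.

By continuity and compactness, the maximum of finitely many admissible functions approximates $\Phi[w]$ uniformly to any accuracy. Hence $\Phi_N[w]\ge\Phi[w]-o(1)$.

**Upper bound.** Let $s(m,t)$ be the interpolated steady solution. By (13), its slope is bounded by $\Lambda+2$, so $N^{-1}\sum_ld_l\le C$.

Fix a small $\delta$ and a smooth probability density $\varrho$ supported in $[-\delta,\delta]$. For $m\in[2\delta,1-2\delta]$ set $\tilde s=\varrho*s$. For large $N$,

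$$\tilde s''=\frac1N\sum_l\varrho(m-l/N)\,d_l,\qquad\partial_t\tilde s+\tilde s+\sum_k\mu_kp_k\le w+C\delta .$$

Here the $\mu_k=\varrho(m-k/N)/N+O(N^{-2})$ are probability weights, and the $O(\cdot)$ terms may depend on $\delta$.

For $r\le1/\delta$ and large $N$, all $r$ pairs of range $r$ are present whenever $\mu_k>0$. By Jensen's inequality, their contribution to $\sum_k\mu_kp_k$ is at least $2r^{-2}(\sum_l\mu_l^{(r)}d_l)^{-3}$, where $\mu^{(r)}$ is an average of shifts of $\mu$ by fewer than $r$ sites. Since $\sum_l\mu^{(r)}_ld_l=\tilde s''+O(1/N)$, we obtain for large $N$

$$\sum_k\mu_kp_k\ge\kappa_\delta\,(\tilde s''+\delta)^{-3},\qquad\kappa_\delta=2\sum_{r\le1/\delta}r^{-2}=\kappa-O(\delta).$$

Now let $m'=2\delta+(1-4\delta)m$ and $\lambda^4=\kappa/[\kappa_\delta(1-4\delta)^6]$, so that $\lambda=1+O(\delta)$. Define

$$\phi(m,t)=\lambda\big[\tilde s(m',t)+\tfrac12\delta m'^2\big]-C_1\delta .$$

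Then $\kappa(\phi'')^{-3}=\lambda\kappa_\delta(\tilde s''+\delta)^{-3}$. For $C_1$ large enough, independently of $\delta$, the function $\phi$ satisfies (17) and is admissible. Since $s$ is uniformly Lipschitz,
$$\Phi[w]\ge\phi(\cdot,0)\ge\Phi_N[w]-C\delta .$$
As $\delta$ is arbitrary, the convergence follows.

## Appendix B. The amplitude at large tumbling rate

By the first pair of bounds in (6), it suffices to consider $\gamma\ge4$.

### B.1 Lower bound

By (a), (c) and (19), $\langle\Theta_\ell[B](m)\rangle$ has a finite non-positive limit as $\ell\to\infty$. By Brownian scaling this limit is $-\alpha\sqrt m$ for some $\alpha\ge0$. The definition of $A$ gives
$$A\ge2\max_m(\alpha\sqrt m-m)=\alpha^2/2 .$$

Set $h=1/\gamma$ and $r=\sqrt h$. Let $\Theta^-$ be the counterpart of $\Theta=\Theta_\ell[B]$ at time $-h$. It has the same law and depends only on the noise before $-h$. Integrating (14) gives

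$$\Theta\le Y:=e^{-h}\Theta^-+Z,\qquad Z=\int_{-h}^0e^tB(\cdot,t)\,dt .$$

Write $\Delta Y=\frac12[Y(1+r)+Y(1-r)]-Y(1)$. Since $\Theta$ is convex, for any event $E$ we have
$$\Theta(1)\le Y(1)+\mathbf 1_E\,\Delta Y .$$

The process $\Delta B(t)$ is an Ornstein–Uhlenbeck process of variance $r/2$. So $\Delta Z$ is the sum of a centred term determined by the noise before $-h$ and a centred Gaussian $\zeta$ independent of that noise, with

$$\langle\zeta^2\rangle=\frac r2\int_0^h\!\!\int_0^he^{u+u'-2h}\big(e^{-2\gamma|u-u'|}-e^{-2\gamma(u+u')}\big)\,du\,du'\ge c\,rh^2 .$$

Choose $E=\{\zeta<0\}$, average, and let $\ell\to\infty$. Using $1-\frac12(\sqrt{1+r}+\sqrt{1-r})\le r^2/2$, we find

$$-\alpha\le-e^{-h}\alpha+\alpha r^2/4-c\,h\sqrt r .$$

Hence $\alpha\ge c\gamma^{-1/4}$, and $A\ge c\gamma^{-1/2}$.

### B.2 Upper bound

Take the ISM with $v_0=N$. Put $u=x/N$ and $I=\langle\sigma\cdot u\rangle$. Integrating (5) over $K\sqrt N<x<N/K$, with $K$ large, gives

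$$A\le\liminf_{N\to\infty}\frac{\langle|u|^2\rangle}{\log N}.\tag{B1}$$

Stationarity of $V$ and of $\sigma\cdot u$ gives $\langle|\dot u|^2\rangle=\langle\sigma\cdot\dot u\rangle=2\gamma I$. Stationarity of $|\delta x|^2$ gives $\langle|\delta x|^2\rangle\le\langle\nabla V\cdot\delta x\rangle=N^2I$. Thus

$$\|\dot u\|_2=\sqrt{2\gamma I},\qquad\|u\|_2\le\sqrt I+2.\tag{B2}$$

The generator $\mathcal L$ of the spin flips has spectral gap $2\gamma$. Let $g(\sigma)$ be centred and let $\varphi(u)$ be linear. Stationarity of $\varphi\,\mathcal L^{-1}g$ gives

$$|\langle g\varphi\rangle|=|\langle\dot\varphi\,\mathcal L^{-1}g\rangle|\le\frac{\|g\|_2\|\dot\varphi\|_2}{2\gamma}.\tag{B3}$$

View $u$ and $\sigma$ as step functions on $(0,N]$. By reflection symmetry and (13),
$$I\le C+2\Big\langle\int_1^{N/2}\sigma u\Big\rangle .$$
Set $n=\lceil\sqrt\gamma\log(N/2)\rceil$ and $q=(N/2)^{1/n}$, so that $q<2$ and $q-1\le C\gamma^{-1/2}$. For $-1\le b\le n$, the block $J_b=[q^b,q^{b+1}]$ has length $\ell_b$, and we write $u^{(b)}$ for the mean of $u$ on it.

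Let $\Sigma_b$ be the increment of $W$ across $J_b$, and let $M_b$ be the largest distance between $W$ and its chord there. By Doob's inequality, $\|\Sigma_b\|_2+\|M_b\|_2\le C\sqrt{\ell_b}$. Since $u$ is increasing, integration by parts gives, for $0\le b<n$,

$$\int_{J_b}\sigma u\le\Sigma_b\,u^{(b)}+M_b\big(u^{(b+1)}-u^{(b-1)}\big).$$

Apply (B3) to $\Sigma_b$ and to $M_b-\langle M_b\rangle$. This yields

$$I\le C+C\sum_{b=0}^{n-1}\sqrt{\ell_b}\,\big\langle u^{(b+1)}-u^{(b-1)}\big\rangle+\frac C\gamma\sum_{b=-1}^n\sqrt{\ell_b}\,\|\dot u^{(b)}\|_2 .$$

We have $\sum_b\ell_b(u^{(b)})^2\le|u|^2$, and the same inequality for $\dot u$. By summation by parts and Cauchy–Schwarz, the first sum is at most $C[(q-1)\sqrt n+1]\|u\|_2$. The second sum is at most $\sqrt{n+2}\,\|\dot u\|_2$. With (B2), for large $N$,

$$I\le C\big(1+\gamma^{-1/4}\sqrt{\log N}\big)\big(1+\sqrt I\big).$$

So $I\le C(1+\gamma^{-1/2}\log N)$. By (B1) and (B2), $A\le C\gamma^{-1/2}$.

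## Appendix C. Fluctuations of the gaps

We prove (20). Put $\hat k=\min(k,N-k)$. The ground-state gaps satisfy

$$x^{\rm eq}_{k+1}-x^{\rm eq}_k\le D_k:=CN^{-1/6}\hat k^{-1/3}.$$

To see this, take $k\le N/2$ and let $q_k=2N+1-(x_k^{\rm eq})^2$. Sturm's theorem for $y''+(2N+1-x^2)y=0$ shows that gap $k$ is at most $\pi/\sqrt{q_k}$, and that all earlier gaps are at least this large. Hence $q_k^{3/2}\ge\pi(k-1)\sqrt{2N+1}$. The case $k=1$ follows from the Airy asymptotics of the extreme zero, $q_1\ge cN^{1/3}$ [23].

**Energy bound.** Let $T_i$ be $\delta x_i$ clipped to $[-\sqrt N,\sqrt N]$, and put $t_k=T_{k+1}-T_k$. Multiply the equation for $\delta x_i$ by $T_i$, sum over $i$ and average. The time derivative drops out by stationarity.

Since clipping is monotone, every pair of particles contributes with the same sign, and we keep only nearest neighbours. For a gap $d$ changed by $g$, we use $|F(d+g)-F(d)|\ge2d^{-3}|g|/(d+|g|)$. This gives

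$$\langle|T|^2\rangle+2\langle\mathcal D\rangle\le v_0\langle\sigma\cdot T\rangle,\qquad\mathcal D=\sum_k\frac{t_k^2}{D_k^3(D_k+|t_k|)}.\tag{C1}$$

With $\beta_k=W_k-kW_N/N$, summation by parts gives

$$v_0\,\sigma\cdot T\le|T|^2+\frac{v_0^2W_N^2}{4N}+v_0\sum_k|\beta_k||t_k| .$$

For any $b\ge0$, considering $|t|\le D$ and $|t|>D$ separately shows that

$$b|t|\le\frac{t^2}{D^3(D+|t|)}+\frac{b^2D^4}2+\Big(b-\frac1{2D^3}\Big)_+|t| .$$

We apply this with $b=v_0|\beta_k|$ and use three estimates.

- Since $\langle\beta_k^2\rangle\le\hat k$, we have $\sum_k\langle\beta_k^2\rangle D_k^4\le C$.
- The ordering of the particles implies $t_k\ge-(x_{k+1}^{\rm eq}-x_k^{\rm eq})$. Together with $|T_i|\le\sqrt N$, this gives $\sum_k|t_k|\le C\sqrt N$.
- We have $\langle\max_k(v_0|\beta_k|-c\sqrt N\hat k)_+\rangle\le Cv_0^2/\sqrt N$. For $k\le N/2$, write $|\beta_k|\le|W_k|+k|W_N|/N$. Use (11) for the first term and $(p-p')_+\le p^2/(4p')$ for the second. The range $k>N/2$ follows by reversing the walk.

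Since $D_k^{-3}=c\sqrt N\hat k$, inserting these estimates in (C1) gives

$$\langle\mathcal D\rangle\le Cv_0^2.\tag{C2}$$

**Restriction to the window.** From now on constants may depend on $m$. In the window, $D_k\le C/\sqrt N$. Each $x_j$ lies between the mean of the $\lceil\epsilon N\rceil$ preceding positions and the mean of the $\lceil\epsilon N\rceil$ following ones. By (12), throughout the window,

$$|\delta x_j|\le C\sqrt N\,(\epsilon+a\mathcal W/\epsilon).$$

The same bound holds for $\Omega$, because $\delta x_{k+1}-\delta x_k\ge-D_k$.

On the event $a\mathcal W\le\epsilon^2$, with $\epsilon$ small, no clipping occurs in the window. The Cauchy–Schwarz inequality then gives

$$\Omega^2\le\Big(\sum_k\frac{t_k^2}{D_k+|t_k|}\Big)\sum_k(D_k+|t_k|)\le CN^{-3/2}\mathcal D\cdot\epsilon\sqrt N,$$

where both sums run over the window. On the complementary event, $\Omega\le Ca\sqrt N\,\mathcal W/\epsilon$. By (C2),

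$$\frac N{v_0^2}\langle\Omega^2\rangle\le C\epsilon+\frac C{\epsilon^2}\big\langle\mathcal W^2\,\mathbf 1_{\mathcal W>\epsilon^2/a}\big\rangle .$$

The last term vanishes as $a\to0$, which proves (20).
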